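\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\a{\mathbf a}
\def\be{\mathbf e}
\def\WW{\mathcal W}
\def\TT{\mathcal T}
\def\KK{\mathcal K}
\def\EE{\mathcal E}
\def\XX{\mathcal X}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}

\title{Layered solutions for Allen--Cahn systems\\ with a unique heteroclinic connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We study bounded solutions $u:\R^n\to\R^m$ of $-\Delta u+\nabla W(u)=0$ which tend uniformly to the two zeros of a double well potential $W$ as one variable tends to $\pm\infty$. For $m=1$ they are one dimensional (Gibbons' conjecture). For systems, the known counterexamples are built out of several heteroclinic connections. We show that uniqueness of the connection does not restore the conjecture. For $m=2$ and every $n\ge2$ there is an open set of symmetric potentials having exactly one connection, which is nondegenerate, and uncountably many such solutions depending on all $n$ variables. Moreover, every critical dimension occurs: for each $N\ge2$ and a suitable $m$ there is an open set of potentials for which the conjecture holds when $n<N$ and is violated when $n=N$ by stable, monotone solutions. Both open sets contain polynomials.}

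\medskip
\noindent{\scriptsize{\bf Mathematics Subject Classification:} 35J47, 35J50, 35B08, 35B53, 34C37.}

\section{Introduction}

The subject of this paper is the elliptic system
\begin{equation}\label{eq}
-\Delta u+\nabla W(u)=0\qquad\text{on }\R^n
\end{equation}
for maps $u:\R^n\to\R^m$. We write $(x,y)\in\R\times\R^{n-1}$ for the points of $\R^n$ and $\xi=(s,w)\in\R\times\R^{m-1}$ for those of $\R^m$. The potential $W\in C^\infty(\R^m)$ is of double well type:
\begin{description}
\item[$(W_1)$] $W$ vanishes at $\a_\pm=(\pm1,0)$, is positive elsewhere, and $\nabla^2W(\a_\pm)>0$;
\item[$(W_2)$] $\nabla W(\xi)\cdot\xi>0$ whenever $|\xi|\ge R$, for some $R>1$.
\end{description}
When $m=2$ we also consider the symmetry
\begin{description}
\item[$(W_3)$] $W(s,w)$ is even in $s$ and even in $w$.
\end{description}

The zeros $\a_\pm$ represent the pure phases of a medium with $m$ order parameters, and \eqref{eq} governs the inner structure of a thin interface between them. A flat interface corresponds to a bounded solution such that
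\begin{equation}\label{lim}
\lim_{x\to\pm\infty}u(x,y)=\a_\pm\quad\text{uniformly in }y.
\end{equation}
We call such a solution \emph{layered}. A layered solution with $n=1$, whether or not it minimizes the action, is a \emph{connection}.

For $m=1$ the connection is unique up to translation, and in every dimension its translates are the only layered solutions. This is Gibbons' conjecture, proved in \cite{BBG,BHM,Fa}. Replacing \eqref{lim} by monotonicity or stability leads to De Giorgi's conjecture and its stable form, where the dimension matters. See \cite{GG} for the plane and the preprints \cite{CFFFS,LLW,OA} for recent advances.

A system can have several connections. Alama, Bronsard and Gui \cite{ABG} used two minimal ones to build a layered solution on $\R^2$ which passes from one to the other as $y$ varies, and Schatzman \cite{Sch} removed their symmetry assumption. Solutions periodic in $y$ were obtained in \cite{Al,FGN}, and very recently by Bethuel, Liu and Oliver-Bonafoux \cite{BLO}, again starting from at least two minimal connections. Alessio and Montecchiari \cite{AM} went one dimension higher. They assume $(W_1)$--$(W_3)$ and that the minimal connections are finitely many, nondegenerate and not scalar, so that they come in pairs. They then find infinitely many layered solutions on $\R^3$, whose ends are modelled on the planar solutions of \cite{ABG}.

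In the opposite direction, Fusco \cite{Fu} proved that an energy minimizing layered solution on $\R^2$ is one dimensional if the minimal connection is unique and nondegenerate; see also \cite{AF,SS}. Without minimality, one dimensional symmetry has been proved for systems with a cooperative structure \cite{FSS,FG}.

These results suggest that the layered solutions in a given dimension are determined by those in lower dimensions. Two questions make this precise. Does Gibbons' conjecture hold for a system which has only one connection? If it holds for a system in $\R^2$, or in $\R^n$ for some large $n$, does it hold in the next dimension? We show that both answers are negative, and remain so after perturbing the potential.

\medskip

Let $\WW_{m,R}$ be the set of potentials satisfying $(W_1)$ and $(W_2)$, with the $C^2_{loc}$ topology, and let $\WW^{sym}_{2,R}$ be the subspace of $\WW_{2,R}$ defined by $(W_3)$. A connection $q$ is \emph{nondegenerate} if the operator $-\frac{d^2}{dx^2}+\nabla^2W(q)$ is nonnegative on $L^2(\R)^m$ and its kernel is spanned by $q'$. All the potentials in our results have the property
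\begin{itemize}
\item[$(*)$] up to translation $W$ has exactly one connection, and it is nondegenerate.
\end{itemize}
A solution \emph{depends on all the variables} if $\partial_\nu u\not\equiv0$ for every $\nu\ne0$. It is \emph{stable} if $\int|\nabla\phi|^2+\nabla^2W(u)\phi\cdot\phi\ge0$ for all $\phi\in C_c^\infty(\R^n)^m$. Two solutions are \emph{geometrically distinct} if they do not differ by isometries of $\R^n$ and $\R^m$.

Our first result concerns the class of potentials considered in \cite{AM}.

\begin{Theorem}\label{T1}
For every $n\ge2$ there are $R>1$ and a nonempty open subset of $\WW^{sym}_{2,R}$ whose elements satisfy $(*)$ and have uncountably many geometrically distinct layered solutions $u:\R^n\to\R^2$ which are periodic in $y$ and depend on all the variables.
\end{Theorem}

The second shows that Gibbons' conjecture for a system can have any critical dimension.

\begin{Theorem}\label{T2}
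Let $N\ge2$ and $m=N^2-N+3$. There are $R>1$ and a nonempty open subset of $\WW_{m,R}$ whose elements satisfy $(*)$ and have the following properties.
\begin{itemize}
\item[$(i)$] If $n<N$, every layered solution on $\R^n$ is a translate of the connection.
\item[$(ii)$] On $\R^N$ there are uncountably many geometrically distinct layered solutions which are periodic in $y$, depend on all the variables and are stable. In a fixed orthonormal basis of $\R^m$, all their components are strictly increasing in $x$.
\end{itemize}
\end{Theorem}

Both open sets contain polynomials. The case $N=2$ of Theorem \ref{T2} shows that, for systems, Gibbons' conjecture, De Giorgi's conjecture and its stable form all fail in the plane even under $(*)$. In particular, minimality in Fusco's theorem cannot be replaced by stability and monotonicity. For $n=2$ our solutions are pseudo-profiles in the sense of \cite{BLO}, so the loss of equipartition of energy found there does not need two connections. We do not know whether the solutions of Theorem \ref{T1} are stable, or whether $m$ can be taken independent of $N$ in Theorem \ref{T2}.

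The potential of Theorem \ref{T1} is essentially of Bogomol'nyi form $\frac12|\nabla\varphi|^2$. The gradient lines of $\varphi$ are ordered and act as barriers, which leaves only one connection. The times these lines take to cross two given strips, however, trace a closed loop in the plane as the line varies. A layer whose crossing times wind around this loop cannot be unwound at low energy. Moving slowly through a family of almost minimal profiles is an idea of Manton \cite{Ma}. Finding local minimizers by means of an averaged degree is an idea of Rubinstein and Sternberg \cite{RS}.

For Theorem \ref{T2} we prescribe a solution $U$ on $\R^N$ and fit a potential to it, in the spirit of \cite{Sm,Tao}. We then make the potential monotone in an angular variable of the target and use the maximum principle for convex sets of values (compare \cite{We}). It follows that every bounded solution which is not scalar has a limit of translates which, on some ball, takes values in the range of $U$. This turns out to require $n\ge N$.

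Section 2 contains a rigidity result used in both proofs. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Sections 4 and 5.

\begin{Remark}\label{R}
We collect four elementary facts.

$(i)$ If $p$ is bounded and locally Lipschitz on $\R^n$ and $\Delta p\ge\gamma p$ weakly on $\{p>0\}$, with $\gamma>0$, then $p\le0$. Indeed, one compares $p$ with small multiples of $\cosh(\sqrt\gamma x)+\sum_i\cosh(\sqrt\gamma y_i)$.

$(ii)$ Bounded solutions for $W\in\WW_{m,R}$ satisfy $|u|<R$. Indeed, a limit of translates attains $\sup|u|$, and at that point $0\ge\frac12\Delta|u|^2\ge u\cdot\nabla W(u)$. Consequently, if $W_j\to W$ in $\WW_{m,R}$, any bounded solutions $u_j$ for $W_j$ have a subsequence converging in $C^1_{loc}$ to a bounded solution for $W$.

$(iii)$ Polynomials are dense in $\WW_{m,R}$ and in $\WW^{sym}_{2,R}$. Given $R'>R$, approximate $W$ in $C^2(\{|\xi|\le R'+2\})$ by a polynomial which vanishes with its gradient at $\a_\pm$, and is symmetric if $W$ is. Then add $|\xi-\a_+|^2|\xi-\a_-|^2(|\xi|/(R'+1))^{2l}$ with $l$ large.

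$(iv)$ Suppose that, for each $L$ in an interval, $u_L$ is a layered solution which is $L\Z^{n-1}$-periodic in $y$ and depends on all the variables. The translations preserving $u_L$ form a lattice in $\R^{n-1}$ whose covolume is a rational multiple of $L^{n-1}$. Hence uncountably many of the $u_L$ are geometrically distinct.
\end{Remark}

\section{One dimensional solutions}

In this section we give a condition under which only one layered solution stays near the segment $\Sigma=[\a_-,\a_+]$. We start with a perturbation lemma, stated so that it can be used again in Section 5.

\begin{Lemma}\label{L:pert}
Let $\Omega$ be the product of $\R$ and a flat torus of dimension $d\ge0$, and let $U$ be a layered solution on $\Omega$ for $W\in\WW_{m,R}$. Assume that the kernel $Z$ of $-\Delta+\nabla^2W(U)$ in $H^2(\Omega)^m$ is spanned by the first derivatives of $U$. Then every $\tilde W\in\WW_{m,R}$ close to $W$ has a layered solution $\tilde U$ on $\Omega$, and $\tilde U-U\to0$ in $H^2(\Omega)$ and in $C^1(\Omega)$ as $\tilde W\to W$.
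\end{Lemma}

\begin{proof}
By $(W_1)$, $U-\a_\pm$ and its derivatives decay exponentially as $x\to\pm\infty$, and $\nabla^2W(U)$ is uniformly positive outside a compact set. So, for $p>d+2$, the symmetric operator $-\Delta+\nabla^2W(U)$ is Fredholm of index zero from $X=H^2\cap W^{2,p}$ to $Y=L^2\cap L^p$, with range $Y\cap Z^\perp$. The map
\[
(X\cap Z^\perp)\times Z\to Y,\qquad(\phi,z)\mapsto-\Delta(U+\phi)+\nabla\tilde W(U+\phi)-z,
\]
and its differential depend continuously on $(\phi,\tilde W)$, and the differential is invertible at $(0,W)$. The implicit function theorem gives $\tilde U=U+\phi$ with $-\Delta\tilde U+\nabla\tilde W(\tilde U)=z\in Z$ and $\phi\to0$ in $X$. By the translation invariance of the energy, the left hand side is orthogonal to the first derivatives of $\tilde U$. These are close in $L^2$ to a spanning set of $Z$, so $z=0$.
\end{proof}

Assume now that $W\in\WW_{m,R}$ satisfies
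\begin{itemize}
\item[$(A)$] $\nabla_wW=0$ and $\nabla^2_wW>\max\{\partial_s^2W,0\}$ on $\Sigma$,
\end{itemize}
and fix $\eta\in(0,1]$. Since $\partial_s\nabla_wW=0$ on $\Sigma$, we can choose $\gamma>0$, $\delta_0\in(0,\frac12)$ and then $r_1\in(0,\eta\delta_0/2]$ so that, on the convex set $\TT=\{\dist(\cdot,\Sigma)\le r_1\}$,
\begin{equation}\label{hess}
\nabla^2_wW>\partial_s^2W+3\gamma,\qquad|\partial_s\nabla_wW|<\eta\gamma,\qquad\partial_s^2W>2\gamma\ \text{ if }|s|\ge1-2\delta_0.
\end{equation}
The same inequalities hold for all $\tilde W$ close to $W$.

Let $v=(v_s,v_w)$ solve $\Delta v=\mathsf Av$, where at each point $\mathsf A$ is an average of Hessians of $\tilde W$ over points of $\TT$. Let $\ell$ be the $ss$-entry of $\mathsf A$. Kato's inequality gives $\Delta|v_w|\ge(\ell+3\gamma)|v_w|-\eta\gamma|v_s|$, while $\Delta(\eta v_s)\le\eta\ell v_s+\gamma|v_w|$. The function $p=|v_w|-\eta v_s$ satisfies $\eta|v_s|\le|p|+|v_w|$, and therefore
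\begin{equation}\label{cone}
\Delta p\ge\ell p-\gamma|p|+\gamma|v_w|\quad\text{weakly}.
\end{equation}
This inequality lets us use the sliding method of \cite{BHM}.

\begin{Proposition}\label{P:tube}
If $W$ satisfies $(A)$, every $\tilde W\in\WW_{m,R}$ close to $W$ has a nondegenerate connection $\tilde q$ with values in $\TT$. In any dimension, every layered solution for $\tilde W$ with values in $\TT$ is a translate of $\tilde q$.
\end{Proposition}

\begin{proof}
The potential $W$ has a scalar connection $(g,0)$ with $g'>0$. Its linearized operator is block diagonal. The first block has the positive function $g'$ in its kernel, and the second is positive definite by $(A)$. So $0$ is the lowest point of the spectrum, and it is a simple isolated eigenvalue. Lemma \ref{L:pert} gives $\tilde q$. The perturbed operator still has a simple lowest eigenvalue, with the rest of its spectrum positive. This eigenvalue is $0$ because $\tilde q'$ is in the kernel.

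Let $u,\bar u$ be layered solutions with values in $\TT$. Choose $L$ so that the first components of both satisfy $\pm s\ge1-\delta_0$ for $\pm x\ge L$. For a unit vector $\nu$ with $\nu_1>0$, let $p_t$ be the function $p$ associated with $v=\bar u(\cdot+t\nu)-u$.

Where $p_t>0$ we have $v_s<2r_1/\eta\le\delta_0$. If in addition $x\le-L$ or $x+t\nu_1\ge L$, then $u$ and $\bar u(\cdot+t\nu)$ both lie in $\{s\le-1+2\delta_0\}$ or both lie in $\{s\ge1-2\delta_0\}$. At such points $\ell>2\gamma$, and so $\Delta p_t\ge\gamma p_t$. By Remark \ref{R}$(i)$,
\begin{equation}\label{slab}
p_t\le0\text{ on }\{-L\le x\le L-t\nu_1\}\quad\Longrightarrow\quad p_t\le0\text{ on }\R^n.
\end{equation}
Hence $p_t\le0$ for large $t$, whereas $p_t>0$ on $\{x=L\}$ for very negative $t$. Thus $t_*=\inf\{t: p_{t'}\le0\text{ for all }t'\ge t\}$ is finite, and $p_{t_*}\le0$.

By \eqref{slab} and uniform continuity, the supremum of $p_{t_*}$ on $\{|x|\le L+|t_*|+1\}$ is zero. Translating in $y$ and passing to the limit, we get layered solutions $u^\infty,\bar u^\infty$ for which this supremum is attained. By \eqref{cone} and the strong maximum principle, the corresponding $p$ vanishes identically. Then \eqref{cone} gives $v_w=0$, and so $v=0$, that is, $\bar u^\infty(\cdot+t_*\nu)=u^\infty$.

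If $\bar u=u$, then \eqref{lim} forces $t_*=0$. Writing $u=(s,w)$, we obtain $|\partial_\nu w|\le\eta\,\partial_\nu s$ whenever $\nu_1>0$, and by continuity also when $\nu_1=0$. Applying this to $\pm\nu$ gives $\nabla_yu=0$. Finally, for $n=1$ no passage to the limit is needed, and the choice $\bar u=\tilde q$ shows that $u$ is a translate of $\tilde q$.
\end{proof}

\section{Periodic solutions for planar potentials}

In this section $m=2$, $d=n-1\ge1$ and $S=6d+1$. It is convenient to put the wells at $\a_\pm=(\pm S,0)$; replacing $W$ by $S^{-2}W(S\,\cdot)$ restores the normalization. We use a large parameter $\lambda$, and $C$ denotes constants independent of $\lambda$.

Take a nonzero $\beta\in C_c^\infty((\frac14,\frac34))$ with $\beta(1-s)=-\beta(s)$. Take smooth even functions $\psi_1,\psi_2\ge0$ which are positive exactly on $\{1<|w|<3\}$ and on $\{2<|w|<4\}$, respectively. Put $k_i(s,w)=\beta(s)\psi_i(w)$, with $\beta$ so small that $|\partial_sk_i|\le\frac12$. The integral curve of $\nabla(s+k_i)$ starting at $(0,\alpha)$ crosses the strip $0\le s\le1$ as a graph symmetric about $s=\frac12$, so it leaves at $(1,\alpha)$. Let $1+\tau_i(\alpha)$ be the time it takes, and set $\tau=(\tau_1,\tau_2)$ and $\Gamma=\tau(\R)$.

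\begin{Lemma}\label{L:loop}
We have $\tau(1)=\tau(4)=0$ and $\Gamma=\tau([1,4])$. The closed curve $\tau|_{[1,4]}$ has winding number $1$ around some point $P_0\notin\Gamma$.
\end{Lemma}

\begin{proof}
Along the integral curve both $s$ and $s+k_i$ increase by $1$. This means that $\int(1+\partial_sk_i)\,dx=1=\int(1+2\partial_sk_i+|\nabla k_i|^2)\,dx$, whence
\begin{equation}\label{tau}
\tau_i(\alpha)=-\int\partial_sk_i\,dx=\int|\nabla k_i|^2\,dx.
\end{equation}
So the even function $\tau_i$ is nonnegative. It vanishes exactly when the curve is a horizontal line on which $\nabla k_i=0$, that is, when $\psi_i(\alpha)=0$.

Thus $\tau$ leaves the origin along the positive horizontal axis for $\alpha\in[1,2]$. It stays in the closed first quadrant, away from the origin, for $\alpha\in[2,3]$. It returns along the positive vertical axis for $\alpha\in[3,4]$. We take $P_0=(\e,\e)$ with $\e>0$ small.
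\end{proof}

For $j=1,\dots,d$, the interval $\Pi_j=[6j-6,6j-1]$ consists of five unit intervals. Call $I_{j,1}$ the second of them and $I_{j,2}$ the fourth. Choose a smooth even function $c$ such that
\begin{itemize}
\item $1\le c\le\lambda^4$ on $\Pi_j$, with $c=1$ on $I_{j,1}\cup I_{j,2}$ and $c=\lambda^4$ on the middle thirds of the other three unit intervals;
\item $\lambda^{-2}\le c\le1$ on $[6j-1,6j]$, with $c=\lambda^{-2}$ on its middle third;
\item $0<c\le1$ on $[6d,S)$, and $c(s)=S-s$ for $s\ge S-\frac12$.
\end{itemize}
Let $k(s,w)$ be odd in $s$, equal to the translate of $k_i$ on each strip $I_{j,i}\times\R$, and zero at all other points with $s\ge0$. We define
\[
\varphi(s,w)=\int_0^sc+k(s,w),\qquad
W=\tfrac12\big(1+G_0(w)\big)|\nabla\varphi|^2+\mu B(s)w^2+G(w).
\]
Here $B,G,G_0$ are smooth, even and nondecreasing on $[0,\infty)$, and
\begin{itemize}
\item $B$ vanishes exactly on $[-6d,6d]$ and equals $1$ for $|s|\ge S-\frac12$;
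\item $G=0$ on $[-5,5]$ and $G=w^2$ for large $|w|$;
\item $G_0(0)=0$, $G_0''(0)=\mu$, and $G_0=\lambda^{-6}$ for $|w|\ge\frac12$.
\end{itemize}
Since $\nabla\varphi$ vanishes only for $|s|=S$, the potential $W$ satisfies $(W_1)$ and $(W_3)$. It satisfies $(W_2)$ for large $R$, because $\xi\cdot\nabla W>0$ for $|s|>S$, while for $|s|\le S$ and large $|w|$ the term $wG'(w)$ exceeds the bounded negative terms. On $\Sigma$ we have $\partial_w^2W=\mu(\frac12c^2+2B)>0$, and $\partial_s^2W$ does not depend on $\mu$. We fix $\mu=\mu(\lambda)$ so large that $(A)$ holds.

\begin{Lemma}\label{L:unique}
Every $\tilde W\in\WW_{2,R}$ close to $W$ satisfies $(*)$.
\end{Lemma}

\begin{proof}
We claim that every bounded solution $q=(s,w)$ of $q''=\nabla W(q)$ with $|q'|^2=2W(q)$ takes values in $\Sigma$. Connections of $\tilde W$ satisfy $|q'|^2=2\tilde W(q)$. So the claim and Remark \ref{R}$(ii)$ imply that they take values in $\TT$ when $\tilde W$ is close to $W$, and Proposition \ref{P:tube} gives $(*)$.

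We call \emph{leaves} the integral curves of $\nabla\varphi$ in $\{|s|<S\}$, continued horizontally for $|s|\ge S$. Outside the strips $\pm I_{j,i}\times\R$ a leaf has a constant height, its \emph{label}. Let $t(\xi)$ be the label of the leaf through $\xi$. Then $t$ is smooth, $\partial_wt>0$, and $t=w$ if $|w|\notin(1,4)$.

Suppose that $w\not\equiv0$. By $(W_3)$, and after passing to a limit of translates, we may assume that $t(q)$ attains a positive maximum $\alpha$ at $x=0$.

If $\alpha\notin[1,4]$, then $\alpha=\max w$ and $\partial_wW\ge0$ near the line $w=\alpha$. So $w$ is convex wherever it is close to $\alpha$, and hence $w\equiv\alpha$. Now $s'^2=2W(s,\alpha)>0$ contradicts the boundedness of $s$.

If $\alpha\in[1,4]$, then $|s(0)|\le6d$, since otherwise $t=w$ near $q(0)$ and $w''(0)>0$. On the rectangle $[-6d,6d]\times[1,4]$, $W$ and $\frac12b^2|\nabla\varphi|^2$ agree together with their gradients, where $b^2=1+\lambda^{-6}$. The vector $q'(0)$ is tangent to the leaf, so $q'(0)=\pm b\nabla\varphi(q(0))$. By uniqueness for the Cauchy problem, $q$ follows the leaf until it leaves the rectangle, with $w=\alpha$ and $w'=0$. Immediately afterwards $w''=2\mu B(s)w>0$, so $t(q)>\alpha$, a contradiction.

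Thus $w\equiv0$ and $s'^2=c(s)^2$, and boundedness gives $|s|\le S$.
\end{proof}

We now construct solutions on $\{x>0\}$, to be reflected later. Call a curve $q=(s,w)\in\a_++H^1(0,\infty)^2$ \emph{admissible} if $s(0)=0$. Put $\sigma=\varphi(\a_+)\le C\lambda^4$. Since $\varphi(0,w)=0$, every admissible curve satisfies
\begin{equation}\label{bog}
\int_0^\infty\tfrac12|q'|^2+\tfrac12|\nabla\varphi(q)|^2\,dx=\sigma+\EE(q),\qquad\EE(q)=\tfrac12\int_0^\infty|q'-\nabla\varphi(q)|^2dx.
\end{equation}
Fix smooth even functions $\zeta_{j,i}:\R\to[0,1]$, independent of $\lambda$, which for $s\ge0$ equal $1$ within distance $\frac13$ of $I_{j,i}$ and vanish at distance at least $\frac23$. Note that $c=\lambda^4$ on the support of $\zeta_{j,i}'$. The \emph{delays} of $q$ are
\[
T_{j,i}(q)=\int_0^{\lambda^5}\zeta_{j,i}(s(x))\,dx-\int_0^S\frac{\zeta_{j,i}}{c}\,ds,\qquad T_j=(T_{j,1},T_{j,2})\in\R^2.
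\]
Neither $\EE$ nor $T_j$ changes if $s$ is replaced by $|s|$.

\begin{Lemma}\label{L:lines}
Let $\lambda\to\infty$ along a sequence, and let $q=q_\lambda$ be admissible curves with $\EE(q)\to0$. Then $\dist(T_j(q),\Gamma)\to0$ for each $j$.
\end{Lemma}

\begin{proof}
We may assume $s\ge0$. Write $q'=\nabla\varphi(q)+e$, so that $\|e\|_{L^2}\to0$. If $\zeta$ is bounded and vanishes for $s>6d$, integrating $\zeta(s)s'/c(s)$ gives
\begin{equation}\label{time}
\int_0^S\frac\zeta c\,ds=\int_0^\infty\zeta(s)\Big(1+\frac{\partial_sk(q)+e_1}{c(s)}\Big)dx.
\end{equation}
Since $|\partial_sk|/c\le\frac12$, the time $\Theta$ that $s$ spends in an interval $I\subset[0,6d]$ satisfies $\frac12\Theta\le(|I|+\Theta^{1/2}\|e\|_{L^2})/\min_Ic$. So $s$ spends a time at most $C$ in each $\Pi_j$, and it reaches $6d$ before the time $C\lambda^4$.

Moreover $(\varphi(q))'=|\nabla\varphi|^2+\nabla\varphi\cdot e\ge-\frac14|e|^2$, so $\varphi(q)$ never decreases by more than $o(1)$. Hence $s$ never crosses from right to left an interval of length $\frac1{16}$ over which $c\ge1$ and $k=0$. In particular $\zeta_{j,i}(s(x))=0$ for $x\ge\lambda^5$, and \eqref{time} yields
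\[
T_{j,i}(q)=-\int_{\{s(x)\in I_{j,i}\}}\partial_sk(q)\,dx+o(1).
\]

Let $\alpha$ be the value of $w$ when $s$ first reaches the point of $I_{j,1}$ at distance $\frac18$ from its left end. On $I_{j,1}\times\R$ the field $\nabla\varphi$ is Lipschitz and independent of $\lambda$. By Gronwall's lemma, $q$ stays within $o(1)$ of the integral curve through the same point, until that curve is at distance $\frac18$ from the right end. Before and after this interval of time, $q$ does not meet the support of $k$ in this strip. By \eqref{tau}, $T_{j,1}(q)=\tau_1(\alpha)+o(1)$.

Between the two strips we have $w'=e_2$ for a bounded time. So $q$ enters the second strip with $w=\alpha+o(1)$, and the same argument gives $T_{j,2}(q)=\tau_2(\alpha)+o(1)$.
\end{proof}

For $L\in[\lambda^3,2\lambda^3]$ let $\T_L=\R^d/L\Z^d$ and
\[
\XX_L=\{u=(s,w)\in\a_++H^1((0,\infty)\times\T_L)^2:\ s(0,\cdot)=0\}.
\]
For $u\in\XX_L$ we regard $\EE=\EE(u(\cdot,y))$, $T_j=T_j(u(\cdot,y))$ and $K=\frac12\int_0^\infty|\nabla_yu|^2dx$ as functions of $y$. Fix $\omega\in C_c^\infty(\R^2,\R^2)$ which equals $\frac1{2\pi}\nabla\arg(\cdot-P_0)$ near $\Gamma$. Define
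\[
\MM(u)=L^{-d}\int_{\T_L}(\EE+K)\,dy,\qquad D_{ij}(u)=L^{1-d}\int_{\T_L}\omega(T_j)\cdot\partial_{y_i}T_j\,dy.
\]
The $d\times d$ matrix $D(u)$ is an averaged degree. It is sequentially weakly continuous on $\XX_L$, since weak convergence of $u$ implies that $T_j$ converges weakly in $H^1(\T_L)$ and strongly in $L^2(\T_L)$.

\begin{Lemma}\label{L:degree}
Let $\lambda\to\infty$ along a sequence, let $L\in[\lambda^3,2\lambda^3]$, and let $u\in\XX_L$ satisfy $\MM(u)\le C\lambda^{-2}$. Then the distance of $D(u)$ from the integer matrices tends to zero.
\end{Lemma}

\begin{proof}
By \eqref{bog}, the set of $x$ for which $c(s(x,y))=\lambda^4$ has measure at most $2\lambda^{-8}(\sigma+\EE)$. The Cauchy--Schwarz inequality then gives
\[
L|\nabla T_j|\le C\lambda K^{1/2}+C\lambda^{-1}(\EE K)^{1/2}.
\]
Hence, on the unit torus, the gradient of $\hat T=T_j(L\,\cdot)$ is the sum of a term bounded in $L^2$ and a term tending to zero in $L^1$. By Lemma \ref{L:lines} and Chebyshev's inequality, $\dist(\hat T,\Gamma)\to0$ in measure.

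By the theorems of Poincar\'e and Rellich, along a subsequence $\hat T$ converges in $L^1$ and almost everywhere to some $T\in H^1(\T_1,\Gamma)$, and the first of the two terms converges weakly in $L^2$ to $\nabla T$. Since $\omega$ is bounded and continuous,
\[
D_{ij}(u)\to\int_{\T_1}\omega(T)\cdot\partial_iT.
\]
Every $H^1$ map from a cube to the circle has an $H^1$ lifting \cite{BZ}. So $(T-P_0)/|T-P_0|=e^{2\pi i\vartheta}$ with $\vartheta\in H^1_{loc}(\R^d)$. The limit above is the mean of $\vartheta(\cdot+\be_i)-\vartheta$. This function is integer valued and belongs to $H^1_{loc}$, so it is a constant integer.
\end{proof}

\begin{Lemma}\label{L:test}
For $L\in[\lambda^3,2\lambda^3]$ there is $u^\sharp=(s,w)\in\XX_L$ such that $\MM(u^\sharp)\le C\lambda^{-2}$ and $D(u^\sharp)=\mathrm{Id}$. Moreover $0\le w\le4$, and $w=0$ where $s\ge6d$.
\end{Lemma}

\begin{proof}
Let $\alpha_j=\alpha_j(y_j)$ increase linearly from $1$ to $4$ on $[0,L-\lambda]$ and decrease linearly from $4$ to $1$ on $[L-\lambda,L]$. We call these the \emph{ascending} and the \emph{descending} range of $y_j$, and we put $\alpha_{d+1}=0$. The curve $u^\sharp(\cdot,y)$ will run along a graph $w=h(s,y)$, $0\le s<S$, with speed $s'=v(s,y)$, defined as follows.
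\begin{itemize}
\item Over $\Pi_j$, in the ascending range of $y_j$, the graph is the leaf of label $\alpha_j$ and $v=\partial_s\varphi$.
\item Over $\Pi_j$, in the descending range of $y_j$, $h=\alpha_j$ and $v=c$.
\item Over $[6j-1,6j]$, $v=c$. The function $h$ passes affinely from $\alpha_j$ to $\alpha_{j+1}$ on the middle third, and is constant on the other two thirds.
\item Over $[6d,S)$, $h=0$ and $v=c$.
\end{itemize}
The first two definitions agree when $\alpha_j\in\{1,4\}$, because $\nabla k=0$ on the lines $w=1$ and $w=4$. So $u^\sharp$ is Lipschitz, and it converges exponentially to $\a_+$.

The interval $\Pi_j$ contributes nothing to $\EE$ in the ascending range, and at most $C$ in the descending range, which has relative measure $\lambda/L\le\lambda^{-2}$. The interval $[6j-1,6j]$ contributes $\frac12\int(\partial_sh)^2c\,ds\le C\lambda^{-2}$. So the mean of $\EE$ is at most $C\lambda^{-2}$.

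Let $X(s,y)=\int_0^sv^{-1}$ be the time at which the curve reaches $s$. Then
\[
\partial_{y_j}u^\sharp=(0,\partial_{y_j}h)-(\partial_{y_j}X)\,\partial_xu^\sharp.
\]
We have $|\partial_{y_j}h|\le C|\alpha_j'|$, $X(6d,y)\le C\lambda^2$ and, by \eqref{bog}, $\int|\partial_xu^\sharp|^2dx\le C\lambda^4$. In the ascending range $|\partial_{y_j}X|\le C/L$, because $v$ depends on $y_j$ only over $I_{j,1}\cup I_{j,2}$. There $\int|\partial_{y_j}u^\sharp|^2dx\le C\lambda^4L^{-2}\le C\lambda^{-2}$. In the descending range $\partial_{y_j}X=0$, and the same integral is at most $C\lambda^2\lambda^{-2}=C$. Hence the mean of $K$ is at most $C\lambda^{-2}$.

Finally, $T_j=\tau(\alpha_j)$ in the ascending range and $T_j=0$ in the descending range. So $D(u^\sharp)=\mathrm{Id}$ by Lemma \ref{L:loop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\hat W\in\WW^{sym}_{2,R}$ satisfy $|\hat W-W|\le\lambda^{-6}W$ on $\R^2$. On $\XX_L$ consider
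\[
J(u)=L^{-d}\int_{\T_L}\int_0^\infty\tfrac12|\nabla u|^2+\hat W(u)\,dx\,dy.
\]
By \eqref{bog} we have
\[
J(u)\ge(1-\lambda^{-6})(\sigma+\MM(u)),\qquad J(u^\sharp)\le(1+\lambda^{-6})^2(\sigma+\MM(u^\sharp)).
\]
As $\sigma\le C\lambda^4$, the inequality $J(u)\le J(u^\sharp)$ implies $\MM(u)\le C\lambda^{-2}$. By Lemma \ref{L:degree} we can therefore fix $\lambda$ so large that, for all such $\hat W$ and all $L\in[\lambda^3,2\lambda^3]$,
\begin{equation}\label{gap}
J(u)\le J(u^\sharp),\quad\|D(u)-\mathrm{Id}\|\le\tfrac12\quad\Longrightarrow\quad\|D(u)-\mathrm{Id}\|\le\tfrac14,
\end{equation}
where $\|\cdot\|$ is the operator norm.

We minimize $J$ on $\{u\in\XX_L:\|D(u)-\mathrm{Id}\|\le\frac12\}$. A minimizing sequence can be taken with $s\ge0$, and on this half plane $\hat W(\xi)$ is comparable to $|\xi-\a_+|^2$. So the sequence is bounded in $\XX_L$, and by the weak continuity of $D$ there is a minimizer $u$. By \eqref{gap} the constraint is inactive at $u$.

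By $(W_3)$, the extension $u(-x,y)=(-s,w)(x,y)$ is a weak solution for $\hat W$ on $\R\times\T_L$; note that $\nabla\hat W$ has at most quadratic growth. By Kato's inequality and $(W_2)$, the $H^1$ function $(|u|-R)^+$ is subharmonic, so it vanishes. Thus $u$ is bounded and smooth, with bounded gradient. Since $u-\a_+$ is square integrable on $\{x>0\}$, $u$ is layered.

Suppose that $\partial_\nu u\equiv0$. By \eqref{lim}, $\nu=(0,\nu')$. Then $\partial_{\nu'}T_j=0$ for all $j$, so $\sum_i\nu_i'D_{ij}(u)=0$ for all $j$. Since $D(u)$ is invertible, $\nu=0$. Hence $u$ depends on all the variables.

Now let $\tilde W\in\WW^{sym}_{2,R}$ be close to $W$, and put $\hat W=W+\chi(\tilde W-W)$, where $\chi$ is a fixed radial cutoff equal to $1$ on $\{|\xi|\le R\}$. By $(W_1)$, this $\hat W$ satisfies the assumptions above. The solutions just found take values in $\{|\xi|\le R\}$, so they are solutions for $\tilde W$. We conclude by Lemma \ref{L:unique} and Remark \ref{R}$(iv)$.
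\end{proof}

\section{Solutions in dimension less than $N$}

We turn to Theorem \ref{T2}; the notation of Section 3 is no longer in use. Let $d=N-1$ and
\[
\KK=\{0\}\cup\{\be_j\}_{1\le j\le d}\cup\{\be_i+\be_j\}_{1\le i<j\le d}\subset\Z^d,\qquad M=\#\KK.
\]
Then $m=1+2M$, and we identify $\R^m$ with $\R\times\C^\KK$. We write $w=(w_k)_{k\in\KK}$ and $w_0=re^{i\theta}$.

Let $F_0(s)=\frac14(1-s^2)^2$ and $F=F_0+E$, where $E\ge0$ is smooth, even, nonincreasing on $[0,\infty)$ and positive exactly on $(-\frac34,\frac34)$. Let $g$ solve $g'=\sqrt{2F(g)}$ with $g(0)=0$. Then $g''=F'(g)$ vanishes only at $0$, and $g'$ is comparable to $e^{-\sqrt2|x|}$.

Fix a smooth even function $\rho_1>0$ such that $\rho_1'<0$ on $(0,\infty)$, $\rho_1''(0)<0$, and $\rho_1=e^{-2|x|}$ where $|g|\ge\frac12$. Put $\rho=\e\rho_1$ and define $f_1,f_0$ by
\[
f_1(g)=\rho''-4\rho,\qquad f_0(g)=\tfrac12(\rho'^2-4\rho^2)-\rho f_1(g).
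\]
These functions are smooth and supported in $[-\frac12,\frac12]$, with $f_1=O(\e)$ and $f_0=O(\e^2)$. Differentiation gives $f_0'(g)+\rho f_1'(g)=0$. It follows that $q=(g,\rho,\dots,\rho)$ solves $q''=\nabla V(q)$, where
\[
V(s,w)=F(s)+\sum_{k\in\KK}\big(2|w_k|^2+f_1(s)|w_k|+f_0(s)\big).
\]

Let $\chi\in C_c^\infty((0,\infty))$ be nonnegative and equal to $1$ near $\rho_1(\{|g|\le\frac34\})$. Set
\[
\Psi(s,w)=\Big(E(s)+\sum_k\big(f_1(s)|w_k|+f_0(s)\big)\Big)\prod_k\chi(|w_k|/\e).
\]
The sum is $O(\e^2)$ on the support of the product, and it vanishes for $|s|\ge\frac12$. So we can fix $\e>0$ so small that
\begin{equation}\label{small}
\Psi\ge0,\qquad\Psi(q(0))>0,\qquad M\rho''^2\le g'^2,\qquad mM\rho'^2<g'^2.
\end{equation}
The function $\Psi$ is smooth and has compact support in $\mathcal O=\{|s|<1,\ w_k\ne0\text{ for all }k\}$. In particular it vanishes for $r\le2r_0$, for some $r_0>0$. Moreover $V=F_0+2|w|^2+\Psi$ near every point with $s=g(x)$ and $|w_k|=\rho(x)$ for all $k$.

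For $\kappa\in(0,\frac12]$, the solution we prescribe is
\[
U(x,y)=\Big(g(x),\ \big(\rho(x)e^{i(\kappa k\cdot y+\theta_k)}\big)_{k\in\KK}\Big),\qquad\theta_0=\tfrac\pi4,\quad\theta_k=0\text{ for }k\ne0.
\]
On $\mathcal O$ define $P=P_1/(1+P_1)\in[0,1)$, where
\[
P_1=\sum_k\big(|w_k|-\rho(g^{-1}(s))\big)^2+\sum_{i<j}\Big|\frac{w_{\be_i+\be_j}}{|w_{\be_i+\be_j}|}-\frac{w_{\be_i}w_{\be_j}}{|w_{\be_i}w_{\be_j}|}\Big|^2.
\]
Then $P$ does not depend on $\theta$, and the range of $U$ is $\{P=0,\ \theta=\frac\pi4\}$.

Choose smooth, even, $2\pi$-periodic functions $\Lambda_0,\Lambda_1,\Lambda_2$, nondecreasing on $[0,\pi]$, such that
\begin{itemize}
\item for $i=0,1$, $\Lambda_i(0)=0$, $\Lambda_i(\frac\pi4)=1$, and $\Lambda_i=2$ on $[\frac\pi2,\pi]$;
\item in $(0,\frac\pi2)$, $\Lambda_1'$ never vanishes and $\Lambda_0'$ vanishes exactly at $\frac\pi4$;
\item $\Lambda_2=0$ on $[0,\frac\pi3]$ and $\Lambda_2=1$ on $[\frac\pi2,\pi]$.
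\end{itemize}
Let $H(r)$ be smooth, zero on $[0,r_0]$, and such that $H'(r)\ge2|\partial_r\Psi|$ everywhere. We finally set
\begin{align*}
W_0&=F_0(s)+\sum_k\big(2-\tfrac12\kappa^2|k|^2\big)|w_k|^2,\\
W_*&=W_0+\Psi\,\big[(1-P)\Lambda_0(\theta)+P\Lambda_1(\theta)\big]+\Lambda_2(\theta)H(r).
\end{align*}

\begin{Lemma}\label{L:W}
For large $R$, $W_*$ belongs to $\WW_{m,R}$ and satisfies $(A)$. On the range of $U$, the derivatives of $W_*$ up to order two agree with those of $V-\frac12\kappa^2\sum_k|k|^2|w_k|^2$. In particular $U$ is a layered solution for $W_*$.
\end{Lemma}

\begin{proof}
We have $W_*\ge W_0$, with equality for $r\le r_0$. This gives $(W_1)$ and $(A)$, since $4-\kappa^2|k|^2>2\ge F_0''$ on $\Sigma$. Condition $(W_2)$ holds because $\Psi$ has compact support and $H'\ge0$.

Since $\Lambda_0'$ has a minimum at $\frac\pi4$, the square bracket is $1+O(|\theta-\frac\pi4|^3+P|\theta-\frac\pi4|)$. The function $P$ vanishes to second order on the range of $U$, and the second statement follows. The last one follows from $q''=\nabla V(q)$ and from the invariance of $V$ under rotations of each $w_k$.
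\end{proof}

Below dimension $N$, the system for $W_*$ reduces to the scalar Allen--Cahn equation.

\begin{Proposition}\label{P:liou}
If $n<N$, every bounded solution $u=(s,w)$ for $W_*$ on $\R^n$ takes values in $\Sigma$.
\end{Proposition}

\begin{proof}
Where $\operatorname{Re}w_0<0$ we have $W_*=W_0+2\Psi+H$. This function does not depend on $\theta$ and satisfies $\partial_rW_*\ge4r$. Remark \ref{R}$(i)$, applied to $-\operatorname{Re}w_0$, gives $\operatorname{Re}w_0\ge0$. So we may take $|\theta|\le\frac\pi2$ wherever $r>0$.

Suppose first that $\theta=0$ at all points, if any, where $r\ge r_0$. Then $\nabla W_*(u)=\nabla W_0(u)$. By Remark \ref{R}$(i)$, $w=0$ and $|s|\le1$, as claimed. Otherwise, as $W_*$ is even in $\theta$, we may assume that
\[
t:=\sup_{\{r\ge r_0\}}|\theta|=\sup_{\{r\ge r_0\}}\theta\in(0,\tfrac\pi2].
\]
We derive a contradiction in two steps.

\emph{Step 1: a limit of translates of $u$ maps some ball into the range of $U$.}
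The function $p=\operatorname{Im}(e^{-it}w_0)=r\sin(\theta-t)$ is nonpositive where $r\ge r_0$, and it solves $\Delta p=4p$ elsewhere. So $p\le0$, that is, $\theta\le t$ wherever $r>0$. Passing to a limit of translates, we keep this inequality and may assume that $r(0)\ge r_0$ and $\theta(0)=t$.

Let $\Omega_0$ be the component of $\{r>0\}$ containing $0$. Where $\theta>0$ we have
\begin{equation}\label{theta}
\operatorname{div}(r^2\nabla\theta)=\partial_\theta W_*=\Psi\big[(1-P)\Lambda_0'+P\Lambda_1'\big]+\Lambda_2'H\ge0.
\end{equation}
By the strong maximum principle, $\theta\equiv t$ on $\Omega_0$. Hence, on $\Omega_0$, both terms on the right of \eqref{theta} vanish and $\Delta r=\partial_rW_*$.

If $t=\frac\pi2$, then $\Delta r\ge4r$ on $\Omega_0$. The same is true if $\Psi(u)\equiv0$ on $\Omega_0$, because $\nabla\Psi=0$ at the zeros of $\Psi\ge0$. In both cases Remark \ref{R}$(i)$, applied to $r\mathbf 1_{\Omega_0}$, gives a contradiction. So $t<\frac\pi2$, and $\Psi(u)>0$ on some ball $B\subset\Omega_0$. On $B$ we have $(1-P)\Lambda_0'(t)+P\Lambda_1'(t)=0$, which forces $t=\frac\pi4$ and $P(u)=0$.

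\emph{Step 2: this is impossible for $n<N$.}
On $B$ we can write $u=U(X,Y)$, with $X:B\to\R$ and $Y:B\to\R^d$ smooth. Since $U$ is a solution, $\Delta u=\nabla W_*(u)=(\Delta U)(X,Y)$. The components $s$ and $w_0$ of this identity read
\begin{equation}\label{XX}
\Delta(g(X))=g''(X),\qquad\Delta(\rho(X))=\rho''(X).
\end{equation}
Using the second equation, the component $w_k$ gives
\[
|\nabla(k\cdot Y)|^2=|k|^2,\qquad\operatorname{div}\big(\rho(X)^2\nabla(k\cdot Y)\big)=0\qquad(k\in\KK).
\]
By the choice of $\KK$, the vectors $\nabla Y_1,\dots,\nabla Y_d$ are orthonormal. As $n\le d$, we get $n=d$, and $Y$ is a local isometry, hence affine. The divergence equations now show that $\rho(X)$ is constant. Since $\rho$ takes each value at most twice, $X$ is constant. By \eqref{XX}, $g''(X)=\rho''(X)=0$. But $g''$ vanishes only at $0$, and $\rho''(0)<0$.
\end{proof}

\section{Stable $N$ dimensional solutions}

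We now choose $\kappa$ so that $U$ is stable, and then show that stability survives perturbations. We begin with the form
\[
\mathfrak q(\phi)=\int_\R|\phi'|^2+\nabla^2V(q)\phi\cdot\phi\,dx,\qquad\phi\in H^1(\R)^m.
\]
Let $n_k$ be the function whose only nonzero component is $w_k=i\rho$. Let $\NN$ be the span of $q'$ and of the $n_k$, $k\in\KK$.

\begin{Lemma}\label{L:q}
There is $\gamma_0>0$ such that $\mathfrak q(\phi)\ge\gamma_0\dist_{L^2}(\phi,\NN)^2$.
\end{Lemma}

\begin{proof}
Write a compactly supported $\phi$ as $hq'+\sum_k\vartheta_kn_k+(0,(b_k)_k)$, with real functions $h,\vartheta_k,b_k$. The functions $q'$ and $n_k$ solve the linearized equation, and the Hessian of $V$ in the variables $|w_k|$ is $4\,\mathrm{Id}$. Integrating by parts we find
\[
\mathfrak q(\phi)=\int g'^2h'^2+\sum_k\Big((\rho'h'+b_k')^2-2\rho''h'b_k+4b_k^2+\rho^2\vartheta_k'^2\Big)dx.
\]
Since $2|\rho''h'b_k|\le\frac12\rho''^2h'^2+2b_k^2$, \eqref{small} gives
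\[
\mathfrak q(\phi)\ge\int\tfrac12g'^2h'^2+\sum_k\big(2b_k^2+\rho^2\vartheta_k'^2\big)\,dx.
\]
By density this holds on $H^1(\R)^m$. So $\mathfrak q\ge0$, with kernel $\NN$. The essential spectrum lies in $[2,\infty)$, and the lemma follows.
\end{proof}

We fix $\kappa\in(0,\frac12]$ with $16d\kappa^2\le\gamma_0$. This is legitimate because $V$ and $q$ do not depend on $\kappa$. We also take $R$ so large that $\Psi$ is supported in $\{|\xi|<R\}$. To remove the elements of $\NN$ which do not come from translations we set, for $\delta>0$,
\[
W_\delta=W_*+\delta\Psi\big(P+1-\cos(\theta-\tfrac\pi4)\big)\in\WW_{m,R}.
\]
The added term is nonnegative and vanishes on the range of $U$. Hence $U$ is still a solution.

For $\phi=(\phi_s,(\phi_k)_k)$ defined on $\R^N$, we use the rotating frame
\[
\hat\phi=\big(\phi_s,(e^{-i(\kappa k\cdot y+\theta_k)}\phi_k)_k\big).
\]
In this frame $\partial_xU$ and $\partial_{y_j}U$ become $q'$ and $\kappa\sum_kk_jn_k$. Let $Z_0\subset\NN$ be their span.

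\begin{Lemma}\label{L:Q}
For every $\delta>0$ there is $c_\delta>0$ such that, for all $\phi\in C_c^\infty(\R^N)^m$,
\[
\int_{\R^N}|\nabla\phi|^2+\nabla^2W_\delta(U)\phi\cdot\phi\ \ge\ c_\delta\Big(\|\nabla_y\hat\phi\|^2_{L^2}+\int_{\R^d}\dist_{L^2}(\hat\phi(\cdot,y),Z_0)^2\,dy\Big).
\]
\end{Lemma}

\begin{proof}
In the rotating frame, the Hessian of $W_\delta-W_*$ along $U$ is a nonnegative matrix which depends only on $x$ and has compact support. Let $\mathfrak q_\delta\ge\mathfrak q$ be the form obtained by adding it to $\nabla^2V(q)$. Since $\Psi(q(0))>0$, an element $hq'+\sum\vartheta_kn_k$ of $\NN$ lies in the kernel of $\mathfrak q_\delta$ only if $\vartheta_0=0$ and $\vartheta_{\be_i+\be_j}=\vartheta_{\be_i}+\vartheta_{\be_j}$. So this kernel is $Z_0$, and $\mathfrak q_\delta$ controls $\dist_{L^2}(\cdot,Z_0)^2$.

Let $J_j$ be the antisymmetric map $(s,(w_k)_k)\mapsto(0,(ik_jw_k)_k)$, which has norm $1$. Then $|\partial_{y_j}\phi|=|\partial_{y_j}\hat\phi+\kappa J_j\hat\phi|$. By Lemma \ref{L:W}, the left hand side in the statement equals
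\begin{equation}\label{Qsplit}
\int_{\R^d}\mathfrak q_\delta(\hat\phi(\cdot,y))\,dy+\|\nabla_y\hat\phi\|^2_{L^2}+2\kappa\sum_j\int_{\R^N}J_j\hat\phi\cdot\partial_{y_j}\hat\phi.
\end{equation}

For each $y$ write $\hat\phi=\phi^0+\phi^1$, with $\phi^0\in\NN$ and $\phi^1\perp\NN$ in $L^2(\R)^m$. Since $\int\rho\rho'\,dx=0$, the space $J_j\NN$ is orthogonal to $\NN$. An integration by parts in $y_j$ then gives
\[
\int J_j\hat\phi\cdot\partial_{y_j}\hat\phi=\int J_j\phi^1\cdot\partial_{y_j}(\hat\phi+\phi^0).
\]
So the last term of \eqref{Qsplit} has modulus at most
\[
4\kappa\sqrt d\,\|\phi^1\|_{L^2}\|\nabla_y\hat\phi\|_{L^2}\le\tfrac12\gamma_0\|\phi^1\|_{L^2}^2+\tfrac12\|\nabla_y\hat\phi\|_{L^2}^2.
\]
By Lemma \ref{L:q}, this is at most half the sum of the first two terms of \eqref{Qsplit}.
\end{proof}

Let $\Omega=\R\times(\R^d/\frac{2\pi}\kappa\Z^d)$.

\begin{Lemma}\label{L:stab}
Fix $\delta>0$. Every $\tilde W\in\WW_{m,R}$ close to $W_\delta$ has a layered solution $\tilde U$ on $\Omega$ which is stable on $\R^N$, and $\tilde U\to U$ in $C^1(\Omega)$ as $\tilde W\to W_\delta$.
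\end{Lemma}

\begin{proof}
In this proof we complexify $\R^m$, and norms are those of $L^2(\Omega)$. For $\beta\in[-\frac\kappa2,\frac\kappa2]^d$ and $\psi\in H^1(\Omega,\C^m)$ let
\[
Q^\beta(\psi)=\int_\Omega|\partial_x\psi|^2+|\nabla_y\psi+i\beta\psi|^2+\nabla^2W_\delta(U)\psi\cdot\bar\psi.
\]
Write $\psi=z+\psi^\perp$, where $z$ is in the complex span $Z$ of the first derivatives of $U$ and $\psi^\perp\perp Z$.

Apply Lemma \ref{L:Q} to the real and imaginary parts of $e^{i\beta\cdot y}\psi$, cut off on larger and larger sets, and expand $\hat\psi$ in a Fourier series in $y$. For $l\in\Z^d$ we have $|\beta+\kappa l|\ge|\beta|$, and $|\beta+\kappa l|\ge\kappa/2$ if $l\ne0$. We obtain, for some $c>0$,
\begin{equation}\label{bloch}
Q^\beta(\psi)\ge c\,\big(|\beta|^2\|\psi\|^2+\|\psi^\perp\|^2\big).
\end{equation}
For $\beta=0$ this shows that Lemma \ref{L:pert} applies, and it gives $\tilde U$. Let $\tilde Q^\beta$ be the corresponding forms. By the Floquet--Bloch decomposition, $\tilde U$ is stable on $\R^N$ if all the $\tilde Q^\beta$ are nonnegative.

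Let $\tilde z$ be the combination of the derivatives of $\tilde U$ with the same coefficients as $z$. Then $\|\tilde z-z\|_{H^1}=o(1)\|z\|$ as $\tilde W\to W_\delta$, and every element of $H^1(\Omega,\C^m)$ has the form $\tilde z+\psi^\perp$. Since $\tilde z$ is in the kernel of $\tilde Q^0$,
\[
\tilde Q^\beta(\tilde z+\psi^\perp)=\tilde Q^0(\psi^\perp)+|\beta|^2\|\tilde z+\psi^\perp\|^2+\mathcal C(\tilde z+\psi^\perp,\tilde z+\psi^\perp),
\]
where $\mathcal C(\psi_1,\psi_2)=-2i\int_\Omega(\beta\cdot\nabla_y\psi_1)\cdot\bar\psi_2$ is Hermitian. The integrals $\int_\Omega\partial_a\partial_b\tilde U\cdot\partial_c\tilde U$ are symmetric in $a,b$ and antisymmetric in $b,c$, so they vanish. Hence $\mathcal C(\tilde z,\tilde z)=0$.

The same identities hold for $U$. Subtracting them, we get
\[
|\tilde Q^\beta(\tilde z+\psi^\perp)-Q^\beta(\psi)|\le o(1)\big(\|\psi^\perp\|^2+|\beta|^2\|\psi\|^2+|\beta|\,\|z\|\,\|\psi^\perp\|\big),
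\]
uniformly in $\beta$ and $\psi$. The conclusion follows from \eqref{bloch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Section 2 to $W_*$ with $\eta=m^{-1/2}$. By Proposition \ref{P:liou} and Remark \ref{R}$(ii)$, if $\tilde W$ is close to $W_*$ then all its bounded solutions in dimension $n<N$ take values in $\TT$. By Proposition \ref{P:tube}, there is an open neighbourhood $\mathcal U_*$ of $W_*$ on which \eqref{hess}, $(*)$ and $(i)$ hold.

Fix $\delta>0$ so small that $W_\delta\in\mathcal U_*$. For $\tilde W$ in a small open neighbourhood $\mathcal U\subset\mathcal U_*$ of $W_\delta$, Lemma \ref{L:stab} gives a stable layered solution $\tilde U$, periodic in $y$. Its $N$ first derivatives at the origin are linearly independent, as those of $U$ are. So it depends on all the variables.

To prove monotonicity, let $v=\partial_x\tilde U$ and $p=|v_w|-\eta v_s$. Choose $L$ so large that $|U-\a_\pm|\le r_1/2$ for $\pm x\ge L$. We shrink $\mathcal U$ so that $|\tilde U-\a_\pm|\le r_1$ there and so that, by the last inequality in \eqref{small}, $p<0$ on $\{|x|\le L\}$. On $\{|x|>L\}$ the inequality \eqref{cone} holds with $\ell>2\gamma$. Remark \ref{R}$(i)$ and the strong maximum principle give $p<0$ everywhere. Take an orthonormal basis of $\R^m$ in which $\a_+=m^{-1/2}(1,\dots,1)$. In this basis every component of $v$ is at least $\eta v_s-|v_w|>0$.

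Finally, if $\tilde W\in\mathcal U$ then $t\tilde W\in\mathcal U$ for $t$ near $1$. Let $\tilde U_t$ be the solution just obtained for $t\tilde W$. Then $\tilde U_t(\cdot/\sqrt t)$ is a solution for $\tilde W$ with the same properties and with period $2\pi\sqrt t/\kappa$. Remark \ref{R}$(iv)$ completes the proof of $(ii)$.
\end{proof}

\end{document}
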